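\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Uniform convergence for directed polymers in mixing environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the intermediate disorder limit of a $(1+1)$-dimensional directed polymer whose environment is correlated in space and time. Suppose the environment is stationary and strongly mixing, at an arbitrarily slow rate. We show that the four-parameter field of partition functions converges locally uniformly to the stochastic heat equation if and only if $\P(|\omega_{0,0}|>h)=o(h^{-6})$, and that the convergence is joint with the noise. This settles the tightness problem posed by Parekh \cite{Par}, and removes the boundedness and finite-range hypotheses of that paper. For environments with $q>6$ moments and a weaker, local form of mixing, we identify the critical polynomial mixing exponent as $9q/(q-6)$. The proof is an induction over time scales.
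\end{abstract}

\section{Introduction}

A directed polymer is a random walk reweighted by the exponential of the energy that it collects from a random environment. Alberts, Khanin and Quastel \cite{AKQ} showed that in one space dimension, with an IID environment and inverse temperature $N^{-1/4}$, its partition function converges under diffusive scaling to the multiplicative stochastic heat equation. One expects this limit for any environment with sufficiently weak correlations and sufficiently light tails. The purpose of this paper is to determine what ``sufficiently'' means, in the topology of locally uniform convergence.

We use the model of \cite{Par}. Let $R$ be an aperiodic random walk on $\Z$, started at $0$, whose steps are bounded and have mean $0$ and variance $1$. Write $\mathbf E$ for its expectation. The \textbf{environment} $\omega=(\omega_{t,x})_{(t,x)\in\Z^2}$ is a strictly stationary field, independent of $R$, with mean zero and finite covariance $\mathbf f(t,x):=\E[\omega_{0,0}\omega_{t,x}]$. With $\beta:=N^{-1/4}$, the \textbf{partition function} is
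\[
Z^N_{s,t}(x,y):=\mathbf E\Big[e^{\beta\sum_{r=0}^{t-s}\omega_{t-r,\,y+R(r)}}\ind_{\{R(t-s)=x-y\}}\Big],\qquad s\le t .
\]
We set it to zero for $s>t$ and extend it to real arguments by multilinear interpolation.

For $A\subset\Z^2$ let $\mathcal F_A$ be generated by the weights in $A$, and put
\[
\alpha(A,B):=\sup\{|\P(E\cap F)-\P(E)\P(F)|:E\in\mathcal F_A,\ F\in\mathcal F_B\}.
\]
We write $\mathrm{dist}$ for Euclidean distance and $d((t,x),(s,y)):=\max(|t-s|^{1/2},|x-y|)$ for parabolic distance. Diameters are parabolic.

\begin{ass}\label{ass}
One of the following holds.
\begin{itemize}
\item[(A)] $\alpha(r):=\sup\{\alpha(A,B):\mathrm{dist}(A,B)>r\}\to0$ as $r\to\infty$.
\item[(B)] There are $q\in(6,\infty)$, $a>9q/(q-6)$ and $C<\infty$ such that $\E|\omega_{0,0}|^q<\infty$ and, for all disjoint finite sets $A,B$,
\begin{equation}\label{B}
\alpha(A,B)\le C\Big(\frac{\mathrm{diam}(A\cup B)}{d(A,B)}\Big)^{C}d(A,B)^{-a}.
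\end{equation}
\end{itemize}
\end{ass}

Finite range of dependence is the case of (A) in which $\alpha(r)$ eventually vanishes. Condition (B) lets the mixing deteriorate with the size of the sets. For instance, \eqref{B} holds for every $a$ if $\alpha(A,B)\le C(|A|+|B|)^Ce^{-\mathrm{dist}(A,B)/C}$. Our tail condition, which is automatic under (B), is
\begin{equation}\label{T}\tag{T}
\P(|\omega_{0,0}|>h)=o(h^{-6}),\qquad h\to\infty .
\end{equation}

Under Assumption \ref{ass} the limit $\sigma^2:=\lim_n n^{-2}\,\mathrm{Var}\sum_{z\in[1,n]^2}\omega_z$ exists; it equals $\sum_z\mathbf f(z)$ when $\mathbf f$ is summable. Let $\xi$ be a space-time white noise, and let $U_{s,t}(x,y)$ be the It\^o propagator of
\begin{equation}\label{she}\tag{SHE}
\partial_tU=\tfrac12\partial_y^2U+\sigma U\xi .
\end{equation}
It is given by the usual chaos series, its mean is the heat kernel $\mathsf p_{t-s}(y-x)$, and it has a continuous and strictly positive version on $\R^4_\uparrow:=\{(s,t,x,y):s<t\}$; see \cite[Section 2]{AJRS}. We give $C(\R^4_\uparrow)$ the topology of locally uniform convergence. For constants $c_N,v_N$ and for $\phi\in C_c(\R^2)$, set
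\begin{align*}
\mathcal Z^N_{s,t}(x,y)&:=N^{1/2}e^{-c_N(t-s)}Z^N_{Ns,Nt}\big(N^{1/2}(x-v_Ns),\,N^{1/2}(y-v_Nt)\big),\\
\xi^N(\phi)&:=N^{-3/4}\sum_{(t,x)\in\Z^2}\omega_{t,x}\,\phi\big(t/N,\ N^{-1/2}x+v_Nt/N\big).
\end{align*}

\begin{thm}\label{main}
Let Assumption \ref{ass} and \eqref{T} hold. There are constants $c_N=O(N^{1/2})$ and $v_N=O(\log N)$ such that, for all $\phi_1,\dots,\phi_m\in C_c(\R^2)$,
\[
\big(\mathcal Z^N,\xi^N(\phi_1),\dots,\xi^N(\phi_m)\big)\stackrel{(d)}{\longrightarrow}\big(U,\sigma\xi(\phi_1),\dots,\sigma\xi(\phi_m)\big)\quad\text{in }C(\R^4_\uparrow)\times\R^m .
\]
If $\mathbf f$ is absolutely summable, which is always so under (B), one may take
\begin{equation}\label{v}
v_N=v:=\sum_{k\ge1}\mathbf E\big[R(k)\,\mathbf f(-k,R(k))\big].
\end{equation}
\end{thm}

In particular $\log\mathcal Z^N$ converges locally uniformly to the Cole--Hopf solution of the KPZ equation. When $v_N=v$, undoing the change of frame adds the shear term $v\partial_yU$ to \eqref{she}. Formula \eqref{v} is the shear constant of \cite{Par}, with the time argument of $\mathbf f$ reversed because $R$ runs backward in time.

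Both the tail condition and the mixing exponent are sharp. Say that $\omega$ \emph{has the SHE limit} if $\mathcal Z^N\to U$ in law in $C(\R^4_\uparrow)$, for some $\sigma\ge0$, some $c_N$ and some $v_N=o(N^{1/2})$.

\begin{thm}\label{sharp}
\textup{(i)} Under (A), the environment has the SHE limit if and only if \eqref{T} holds.

\textup{(ii)} For every $q\in(6,\infty)$ and $0<a<9q/(q-6)$, there is an environment with $\E|\omega_{0,0}|^q<\infty$ that satisfies \eqref{B} and does not have the SHE limit.
\end{thm}

With finite range of dependence we recover the renormalization constants of \cite{Par}. Let $\eta_t:=\omega_{-t,R(t)}$ for a two-sided walk $R$, and let $\kappa$ denote joint cumulants over both $\omega$ and $R$.

\begin{thm}\label{fr}
If $\omega$ has finite range of dependence and satisfies \eqref{T}, then Theorem \ref{main} holds with $v_N=v$ and
\[
c_N=c_2^*N^{1/2}+c_3^*N^{1/4}+c_4^*,\qquad c_n^*:=\frac1{n!}\sum_{t_2,\dots,t_n\in\Z}\kappa(\eta_0,\eta_{t_2},\dots,\eta_{t_n}).
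\]
\end{thm}

\subsection{Earlier work and context}

The closest result is that of Parekh \cite{Par}, who treats this model for bounded weights with finite range of dependence. He proves convergence after integration against a test function, using a characterization of \eqref{she} by its moments. Tightness in $C(\R^4_\uparrow)$ is stated there as the main open problem. Joint convergence with the noise and infinite range of dependence are noted to be outside the reach of that method.

The shear and the form of $c_N$ were discovered by Hairer and Shen \cite{HS}. They use regularity structures to treat the KPZ equation on the circle, driven by a finite-range field with many moments, and they obtain convergence in H\"older spaces. Gu and Tsai \cite{GT} treat Gaussian noise on the line by stochastic analysis.

For IID weights, the role of the sixth moment was conjectured in \cite{AKQ} and established by Dey and Zygouras \cite{DZ} for the point-to-line partition function. Cao and Rang \cite{CR} consider heavy-tailed weights that are independent in time and have long-range correlations in space. We know of no earlier result that reaches the sixth-moment threshold with correlations in time, or that treats mixing without a rate.

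We do not decide the borderline case $a=9q/(q-6)$, nor whether $v_N$ can be taken constant under (A) when $\mathbf f$ is not summable. The necessity in Theorem \ref{sharp} concerns the uniform topology, and weaker topologies may require less.

\subsection{Method of proof}

We never estimate moments of $Z^N$ under the general hypotheses, since they may be infinite. Instead we fix a large integer $b$ and build the propagator over a time $b\ell$ as a product of $b$ propagators over time $\ell$. After each multiplication we \emph{clip} the result to a thin envelope around a heat kernel, and then readjust its mass and drift. The clipped kernels are bounded and almost local functions of $\omega$, so that mixing inequalities apply to them at every scale. Their fluctuation at scale $\ell$ has size $(\ell/N)^{1/4}$, and a macroscopic region contains $(N/\ell)^{3/2}$ boxes of that scale. The ratio of these two exponents is the number $6$.

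Renormalizing random transition kernels by blocking time is an idea of Bricmont and Kupiainen \cite{BK}; see \cite{KM} for a renormalization group approach to KPZ. The truncation of the weights, and the comparison of energy with entropy over a growing sequence of strips in Section \ref{s4}, are adapted from \cite{DZ}.

\medskip\noindent\textbf{Outline.} Section \ref{s2} collects heat kernel and mixing estimates. Section \ref{s3} constructs the clipped kernels and the constants $c_N,v_N$. Section \ref{s4} compares the clipped kernels with the polymer, and Section \ref{s5} finds their limit. The three theorems are proved in Section \ref{s6}.

\section{Heat kernel and mixing estimates}\label{s2}

Kernels $F(x,y)$ on $\Z^2$ are multiplied as matrices, and a function $f$ on $\Z$ is identified with the kernel $f(y-x)$. Let $p(x)$ be the probability that $R(1)=-x$. Let $K_{s,t}$ be the ordered product over $s<r\le t$ of the kernels $p(y-x)e^{\beta\omega_{r,y}}$, so that
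\[
Z^N_{s,t}(x,y)=e^{\beta\omega_{s,x}}K_{s,t}(x,y).
\]
For small $|u|$, let $p^u$ be the exponential tilt of $p$ with mean $u$, and let $p^u_t$ be its $t$-th power. Put
\[
g^u_t(x):=t^{-1/2}e^{-|x-ut|/\sqrt t},\qquad \tilde g^u_t(x):=t^{-1/2}e^{-|x-ut|/(2\sqrt t)} .
\]
We drop the superscript $u$ when it is clear from the context.

\begin{lem}\label{heat}
Uniformly in small $|u|$, in $t\ge1$ and in $j\in\{0,1,2\}$,
\[
t^{j/2}|\nabla^jp^u_t(x)|+t^{-1/2}|\partial_up^u_t(x)|\le Ct^{-1/2}e^{-4|x-ut|/\sqrt t}.
\]
Also $\sqrt t\,p^u_t(x)-\mathsf p_1((x-ut)/\sqrt t)\to0$ uniformly in $x$, as $t\to\infty$ and $u\to0$.
\end{lem}

\begin{proof}
By aperiodicity, the characteristic functions of a compact family of tilts are bounded by $e^{-ck^2}$ on $[-\pi,\pi]$. Apply Fourier inversion after a further tilt by $\pm5/\sqrt t$. Each difference operator contributes a factor $O(|k|+t^{-1/2})$, and $\partial_up_t^u(x)$ is a bounded multiple of $(x-ut)p^u_t(x)$. The last claim is the local limit theorem, which follows from the same formula.
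\end{proof}

We will often use the following consequence, whose constant is independent of $L/\ell$:
\begin{equation}\label{conv}
p_s\,\tilde g_\ell\,p_t\le Cg_L\qquad\text{if }s+\ell+t=L\ge16\ell .
\end{equation}
We also use Davydov's inequality \cite{Dav}: if $F$ is $\mathcal F_A$-measurable, $G$ is $\mathcal F_B$-measurable and $1/r+1/s<1$, then
\begin{equation}\label{dav}
|\mathrm{Cov}(F,G)|\le C\alpha(A,B)^{1-1/r-1/s}\|F\|_{L^r}\|G\|_{L^s}.
\end{equation}

\begin{lem}\label{ros}
Under (A) there is $r_0$ with the following property. If the centered variables $V_i$ are measurable with respect to sets at mutual distance greater than $r_0$, then for $r\in\{2,4,12\}$,
\[
\Big\|\sum V_i\Big\|_{L^r}\le C\Big(\sum\|V_i\|_{L^2}^2\Big)^{1/2}+C\Big(\sum\|V_i\|_{L^r}^r\Big)^{1/r}.
\]
\end{lem}

\begin{proof}
By \cite[Theorem 2.1]{UP}, this inequality holds whenever the maximal correlation between any two disjoint subfamilies is at most $1/2$. By Bradley \cite{Br93}, the maximal correlation between sets at distance greater than $r$ is at most $2\pi\alpha(r)$.

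We recall the reason. Take centered bounded functions $F,G$ of variance one, depending on finite sets at distance greater than $r$. Sum $n$ translates of the pair, and let first the spacing and then $n$ tend to infinity. The normalized sums converge to a Gaussian pair with correlation $\E[FG]$. The probability of a quadrant then gives $\arcsin|\E[FG]|\le2\pi\alpha(r)$.
\end{proof}

For the rest of this section let $|u|\le N^{-1/2}\log^2N$, and let $d_u$ be the parabolic distance in the coordinates $(t,x-ut)$. Over time spans $O(N)$, the distances $d$ and $d_u$ agree up to a factor $C\log^2N$. So under (B), two sets at $d_u$-distance at least $r$, whose union has $d_u$-diameter at most $kr$, satisfy
\begin{equation}\label{Bu}
\alpha(A,B)\le C(k\log N)^Cr^{-a}.
\end{equation}
Under either assumption, again over time spans $O(N)$,
\begin{equation}\label{macro}
\alpha(A_N,B_N)\to0\quad\text{if }d_u(A_N,B_N)\ge c\sqrt N\text{ and }\mathrm{diam}_{d_u}(A_N\cup B_N)\le C\sqrt N\log^2N .
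\end{equation}

\begin{lem}\label{cells}
Let $\ell\le N$ and $w\ge1+\log(N/\ell)$. For $1\le i\le N/\ell$ and $j\in\Z$, let $V_{ij}$ be centered and measurable with respect to
\[
\{(t,x):(i-1)\ell<t\le i\ell,\ |x-ut-jw\sqrt\ell|\le2w\sqrt\ell\}.
\]
Then $\|\sum V_{ij}\|_{L^2}^2\le Cw^C\sum\|V_{ij}\|_{L^3}^2$.
\end{lem}

\begin{proof}
Under (A), split the indices into boundedly many residue classes and use Lemma \ref{ros}. Under (B), let $k:=\max(|i-i'|^{1/2},|j-j'|)$. If $k\ge5$, then \eqref{dav} and \eqref{Bu} give
\[
|\E V_{ij}V_{i'j'}|\le C(w\log N)^C(k\sqrt\ell)^{-a/3}\|V_{ij}\|_{L^3}\|V_{i'j'}\|_{L^3}.
\]
The factor $k^{-a/3}$ is summable over $(i',j')$ because $a>9$. Since $\log N\le w+\log\ell$, we have $(\log N)^C\ell^{-a/6}\le C'w^C$. For $k<5$ use Cauchy--Schwarz.
\end{proof}

\begin{lem}\label{noise}
Under Assumption \ref{ass} and \eqref{T}, we have $\|\sum_z\phi(z)\omega_z\|_{L^4}\le C\|\phi\|_{\ell^2}$. If $v_N=-u\sqrt N$, then $\xi^N\to\sigma\xi$ in finite-dimensional distributions. Under (B), $\mathbf f$ is absolutely summable.
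\end{lem}

\begin{proof}
Under (A), the moment bound follows from Lemma \ref{ros}. Moreover $\omega$ has a continuous spectral density, as does any stationary $L^2$ field whose maximal correlations between sets at distance $r$ tend to zero \cite{Br92}.

Under (B) we use the largest-gap argument of \cite{DL}. Four points of diameter $\Delta$ split into two groups at distance at least $\Delta/3$, so their cumulant is $O(\Delta^{-a(1-4/q)})$ by \eqref{dav}. With one point fixed, there are $O(\Delta^9)$ configurations of diameter at most $\Delta$, and $a(1-4/q)>9$. Hence the fourth cumulants are absolutely summable, and likewise $\mathbf f$. This gives the moment bound and a continuous spectral density.

The coefficients of $\xi^N(\phi)$ are asymptotically invariant in $\ell^2$ under each fixed shift, so their Fourier transform concentrates at the origin. Thus $\mathrm{Var}\,\xi^N(\phi)\to\sigma^2\|\phi\|_{L^2}^2$. Cut the support of $\phi$ into $n$ time slabs and discard thin gaps between them. By \eqref{macro} the $n$ contributions are asymptotically independent, and their fourth moments sum to $O(1/n)$. Lyapunov's theorem completes the proof.
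\end{proof}

By the moment bound, the convergence extends to any coefficients whose rescaled step functions converge in $L^2(\R^2)$.

\section{Renormalization coefficients and the clipped kernels}\label{s3}

In Sections \ref{s3}--\ref{s5}, Assumption \ref{ass} and \eqref{T} are in force and $N$ is large. By \eqref{T} we can choose $\tau=\tau_N\to0$ so slowly that $\tau\ge1/\log N$ and
\begin{equation}\label{tau}
N^{3/2}\,\E\big[(1+\beta|\omega_{0,0}|)\ind_{\{\beta|\omega_{0,0}|>\tau\}}\big]\to0 .
\end{equation}
Put $\bar\omega:=\omega\ind_{\{\beta|\omega|\le\tau\}}$. Under (A), let $\gamma:=1/4$. Under (B), choose $q_0\in(6,\min(q,12))$, $\nu>0$ and $\gamma\in(0,1/4]$ such that
\begin{equation}\label{expo}
q_0(1+\nu)-\tfrac a2(1-q_0/q)\le\tfrac32-\gamma .
\end{equation}
This is possible because $a(1-6/q)>9$.

Let $b\ge64$ be an integer and $\delta_*>0$, both to be chosen. A \emph{level} is a power $\ell\le\delta_*N$ of $b$. A \emph{block} of level $\ell$ is an integer interval $J=(J^-,J^+]=(i\ell,(i+1)\ell]$. Define
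\[
\delta_\ell:=\ell/N,\qquad \e_\ell:=\delta_\ell^{3/2}+\tau\ell^{-\gamma},\qquad \Lambda_\ell:=(\delta_\ell^{3/2}\e_\ell)^{1/12},\qquad\theta_\ell:=\e_\ell^{1/72}.
\]
Then $\theta_\ell$ is uniformly small when $\delta_*$ is small and $N$ is large, $\theta_\ell\le b\theta_{b\ell}$, and
\begin{equation}\label{par}
\delta_\ell^{1/4}\le\Lambda_\ell\le\delta_\ell^{1/8},\qquad\Lambda_{b\ell}\ge b^{5/48}\Lambda_\ell,\qquad(\Lambda_\ell/\theta_\ell)^{12}=\delta_\ell^{3/2}\e_\ell^{5/6}.
\end{equation}

\begin{defn}\label{def}
We define a kernel $X_J\ge0$ for every block, and numbers $m_\ell,u_\ell,c_\ell$ for every level. At level $1$, put
\[
m_1:=\E e^{\beta\bar\omega_{0,0}},\quad u_1:=0,\quad c_1:=\log m_1,\quad X_{\{t\}}(x,y):=p(y-x)e^{\beta\bar\omega_{t,y}}/m_1 .
\]
If $I$ has level $L=b\ell$ and consists of the blocks $J_1,\dots,J_b$, put
\[
Y^\circ_I:=X_{J_1}\cdots X_{J_b}-p_L^{u_\ell},\qquad\hat X_I:=p^{u_\ell}_L+[Y_I^\circ],\qquad X_I:=\hat X_I/m_L .
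\]
Here $[\,\cdot\,]$ projects the entry $(x,y)$ onto the interval $[-\theta_Lg_L^{u_\ell}(y-x),\theta_Lg_L^{u_\ell}(y-x)]$. The number $m_L$ is the total mass of $\E\hat X_I(0,\cdot)$, the number $Lu_L$ is the mean of the probability distribution $\E X_I(0,\cdot)$, and $c_L:=c_\ell+L^{-1}\log m_L$.
\end{defn}

Each entry of $\hat X_I$ lies between two nonnegative numbers, so $X_I\ge0$. For a block $J$ of level $\ell$ write
\[
Y_J:=X_J-p_\ell^{u_\ell},\qquad M_\ell:=\E Y_J,\qquad D_J:=Y_J-M_\ell .
\]
By stationarity $M_\ell$ is a function of $y-x$. It has zero sum and zero first moment. For a kernel of level $\ell$ we use the norms
\[
\|F\|_r:=\sup_{x,y}\|F(x,y)\|_{L^r}/g_\ell^{u_\ell}(y-x),
\]
omitting $r$ when $F$ is deterministic. The part of $X_I$ that is linear in $\omega$ will be
\[
G^u_I(x,y):=\beta\sum_{t\in I}\sum_zp^u_{t-I^-}(z-x)\,\omega_{t,z}\,p^u_{I^+-t}(y-z).
\]
Call $u$ \emph{admissible at level $L$} if $|u|\le N^{-1/2}\log^2N$ and $\sqrt\ell\,|u-u_\ell|\le\delta_\ell^{2/5}$ for all levels $\ell\le L$. Replacing $u_\ell$ by an admissible drift changes $g_\ell$ and $g_{b\ell}$ by a factor of at most $2$, and we do so freely.

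We first need a deterministic locality estimate. Fix $u$ and a strip $W=\{(t,x):|x-x_0-ut|\le r\}$, with depth function $\varrho(t,x):=(r-|x-x_0-ut|)_+$. For a kernel $F$ attached to a time interval $(s,t]$, put
\[
|F|_\lambda:=\sum_ke^{\lambda|k-u(t-s)|}\sup_x|F(x,x+k)|,\qquad|F|_\lambda^W:=\big|e^{\lambda\varrho(s,\cdot)}F\big|_\lambda ,
\]
where the weight multiplies row $x$ by $e^{\lambda\varrho(s,x)}$. The first norm is submultiplicative over consecutive intervals, and
\begin{equation}\label{sub}
|F_1F_2F_3|^W_\lambda\le|F_1|_{2\lambda}\,|F_2|^W_\lambda\,|F_3|_\lambda .
\end{equation}
Call the entry $(x,y)$ \emph{interior} if $(s,x)$ and $(t,y)$ both lie in $W$. A \emph{piece} of level $\ell$ of a given time interval is a nonempty intersection of that interval with a block of level $\ell$. Let $\lambda_\ell:=1/(4\sqrt\ell)$.

\begin{lem}[Locality]\label{loc}
Suppose that every piece $J$ of level $\ell\le L$ carries kernels $F_J,F'_J$ with $|F_J|_{2\lambda_\ell},|F'_J|_{2\lambda_\ell}\le C_1$, where $C_1\ge1$. Suppose that their interior entries agree at level $1$, and that at higher levels
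\[
|F_I-F_I'|\le2\Big|\prod F_J-\prod F'_J\Big|\quad\text{on interior entries},
\]
the products being over the pieces of $I$ one level down. Then $|F_J-F_J'|^W_{\lambda_\ell}\le C$, where $C$ depends only on $C_1$ and $b$.

Moreover, consider $n$ consecutive pieces of level $\ell$ starting at time $s$. If at least two of them are blocks whose kernels are bounded by $C_1g_\ell$, then
\begin{equation}\label{locprod}
\Big|\prod F_J-\prod F'_J\Big|(x,y)\le C^n\ell^{-1/2}e^{-\lambda_\ell\varrho(s,x)} .
\end{equation}
\end{lem}

\begin{proof}
A non-interior entry $(x,x+k)$ satisfies $\varrho(s,x)\le|k-u(t-s)|$. Such entries therefore contribute at most $2C_1$ to the norm, which settles level $1$.

Suppose the bound holds at level $\ell$ with constant $B$, and let $\Delta$ be the interior part of $F_I-F'_I$ at level $b\ell$. Telescoping and \eqref{sub} give $|\Delta|^W_{\lambda_\ell}\le2bC_1^{b-1}B$, while $|\Delta|_0\le2C_1$. Since $\lambda_{b\ell}=b^{-1/2}\lambda_\ell$, H\"older's inequality yields
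\[
|F_I-F'_I|^W_{\lambda_{b\ell}}\le2C_1+2C_1\big(2bC_1^{b-1}B\big)^{b^{-1/2}} .
\]
This is at most $B$ if $B$ was chosen large enough.

For \eqref{locprod}, telescope again. Every term has a factor, other than the difference, that is bounded by $C_1g_\ell$. Estimate that factor in the weighted supremum norm and the others as in \eqref{sub}.
\end{proof}

\begin{prop}\label{rg}
One can choose $b$, constants $A_1,\dots,A_4$, and $\delta_*$ so that the following holds at every level $\ell$, for large $N$. For every configuration $\omega$,
\begin{equation}\label{r1}
|Y_J|\le3\theta_\ell g_\ell .
\end{equation}
Furthermore,
\begin{gather}
\|Y_J\|_2\le A_1\delta_\ell^{1/4},\qquad\|Y_J\|_{12}\le A_2\Lambda_\ell,\qquad\|M_\ell\|\le\delta_\ell^{2/5},\label{r2}\\
|\log m_\ell|+\sqrt\ell\,|u_\ell-u_{\ell/b}|\le A_3\delta_\ell^{1/2}\quad(\ell>1),\label{r3}\\
\|Y_J\|_q\le A_4\beta\ell^{1+\nu}\quad\text{under (B)}.\label{r4}
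\end{gather}
Finally, for every $u$ that is admissible at level $\ell$,
\begin{equation}\label{r5}
\|G_J^u\|_2\le C\delta_\ell^{1/4},\qquad\|D_J-G^u_J\|_2\le C\delta_\ell^{1/4+1/25}.
\end{equation}
\end{prop}

\begin{proof}
Constants $C_0$ depend only on the laws of $R$ and $\omega$. Constants $C_b$ may also depend on $b$, and constants $C$ may also depend on the $A_i$. We choose first $b$, large in terms of the finitely many constants $C_0$ below, then $A_1,A_4$, then $A_2,A_3$, and then $\delta_*$.

At level $1$ we have $Y_{\{t\}}(x,y)=p(y-x)\zeta_{t,y}$ with $\zeta:=e^{\beta\bar\omega}/m_1-1$, and $M_1=0$. By \eqref{T}, $|\log m_1|\le C_0\beta^2$. Hence $|\zeta|\le C_0\beta|\bar\omega|+C_0\beta^2$, and $\E|\zeta|^{12}\le C_0\tau^6N^{-3/2}$. This gives \eqref{r1}, \eqref{r2} and \eqref{r4}. Also $|\zeta-\beta\omega|\le C_0\tau^{-1/2}|\beta\omega|^{3/2}+C_0\beta^2$, so for admissible $u$,
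\begin{equation}\label{q1}
\|D_{\{t\}}-G^u_{\{t\}}\|_3\le C_0N^{-3/10}.
\end{equation}
This gives \eqref{r5}.

Now assume the proposition up to level $\ell$, and let $I=J_1\cup\dots\cup J_b$ have level $L=b\ell$. Until $u_L$ is constructed, the norms at level $L$ use $g_L^{u_\ell}$. Expanding the product gives
\[
Y_I^\circ=\mathcal L(Y)+\mathcal N,\qquad\mathcal L(F):=\sum_{i=1}^bp_{(i-1)\ell}F_{J_i}p_{(b-i)\ell},
\]
where $\mathcal N$ collects the terms with at least two factors $Y$. By \eqref{r1} and H\"older's inequality,
\begin{equation}\label{N}
\|\mathcal N\|_r\le C_b\theta_\ell\|Y\|_r,\qquad\|\mathcal N\|_r\le C_b\|Y\|_{2r}^2 .
\end{equation}

\step{Step 1. Localization.}
By \eqref{r3}, each level changes the drift by at most $A_3N^{-1/2}$. So $\sqrt n\,|u_\ell-u_n|\le C\delta_n^{1/2}\log(1/\delta_n)$ for levels $n\le\ell$, and $u_\ell$ is admissible at level $\ell$.

Take an admissible $u$ and two configurations that agree on $W$. Clipping is $1$-Lipschitz, so Lemma \ref{loc} applies to the two resulting families $X$ and $X'$. Apply \eqref{locprod} to the sub-blocks of a block $J$ of level $n\le\ell$, and take the geometric mean with \eqref{r1}. This gives
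\begin{equation}\label{locX}
|X_J-X'_J|(x,y)\le C_b\,e^{-\varrho(J^-,x)/(8\sqrt n)}\,\tilde g_n(y-x),
\end{equation}
which is also clear at level $1$. To \emph{localize} a kernel in $W$ means to replace it by its conditional expectation given the weights in $W$ at the times on which it depends. This preserves means, does not increase norms, and changes $X_J$ by at most twice the right side of \eqref{locX}. In particular:
\begin{itemize}
\item[(L)] Take the entry $(x,y)$ of a product of $b$ consecutive factors of level $\ell$, each of them $p$, $M$, $D$ or $X$. Localizing all factors in the strip of half-width $\sqrt\ell\log^2N$ about the starting point changes this entry by at most $N^{-10}g_L(y-x)$.
\end{itemize}

\step{Step 2. Twelfth moments.}
We have $\mathcal L(M)=b\,p_{L-\ell}M_\ell$, and $M_\ell$ annihilates affine functions. A second-order Taylor expansion of $p_{L-\ell}$, using Lemma \ref{heat}, gains a factor $\ell/L=1/b$. Therefore
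\begin{equation}\label{LM}
\|\mathcal L(M)\|\le C_0\|M_\ell\|.
\end{equation}
Next fix $x,y$, and let $V_i$ be the $i$-th term of $\mathcal L(D)(x,y)/g_L(y-x)$. By \eqref{conv}, $\|V_i\|_{L^r}\le C_0\|D\|_r$, and in particular $|V_i|\le1$. We claim that
\begin{equation}\label{LD}
\|\mathcal L(D)\|_{12}\le C_0\big(b^{1/2}\|D\|_2+b^{1/12}\|D\|_{12}+\Lambda_\ell\big).
\end{equation}
Under (A) this is Lemma \ref{ros}, applied to residue classes of $i$.

Under (B), localize by (L), and treat even and odd $i$ separately. Expand $\E(\sum V_i)^{12}$ into monomials, and factorize each one by repeated use of \eqref{dav}, bounding $|V_i|^n$ by $|V_i|^{nq_0/12}$. By \eqref{Bu}, \eqref{r4} and \eqref{expo}, the result differs from the same moment for independent variables by at most
\[
C(\log N)^C\ell^{-\frac a2(1-q_0/q)}(\beta\ell^{1+\nu})^{q_0}\le C(\log N)^CN^{-(q_0-6)/4}\,\ell^{-\gamma}\delta_\ell^{3/2}\le\Lambda_\ell^{12}.
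\]
Rosenthal's inequality for independent variables now gives \eqref{LD}.

Combine \eqref{N}, \eqref{LM}, \eqref{LD} and \eqref{par}. Since $1/12<5/48$, taking $b$ and then $A_2$ large gives
\begin{equation}\label{Y0}
\|Y_I^\circ\|_{12}\le C_0b^{1/2}A_1\Lambda_\ell+(C_0b^{1/12}+C_b\theta_\ell)A_2\Lambda_\ell\le\tfrac14A_2\Lambda_L .
\end{equation}
The clipping error $\mathcal C:=Y^\circ_I-[Y_I^\circ]$ satisfies $|\mathcal C|\le|Y_I^\circ|^k(\theta_Lg_L)^{1-k}$ for every $k\ge1$. With $k=12$ and $k=4$, \eqref{par} and \eqref{Y0} give
\begin{equation}\label{C}
\|\mathcal C\|_1\le\delta_L^{3/2},\qquad\|\mathcal C\|_3\le\delta_L^{1/2}.
\end{equation}

\step{Step 3. Mass and drift.}
Let $e_L:=\E[\mathcal N-\mathcal C]$. Then $\|e_L\|\le C_bA_1^2\delta_L^{1/2}$ by \eqref{N} and \eqref{C}. We have $\E\hat X_I=p_L+\mathcal L(M)+e_L$, and $\mathcal L(M)$ has zero sum and zero first moment. Hence
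\begin{equation}\label{mu}
m_L=1+\sum_ke_L(k),\qquad L(u_L-u_\ell)=m_L^{-1}\sum_k(k-u_\ell L)e_L(k).
\end{equation}
So the left side of \eqref{r3} is at most $C_0\|e_L\|$, which proves \eqref{r3} at level $L$.

By Lemma \ref{heat}, $Y_I=[Y_I^\circ]+\mathcal E$ with $|\mathcal E|\le C_0\|e_L\|g_L$. This gives \eqref{r1} and, with \eqref{Y0}, the bound on $\|Y_I\|_{12}$. It also gives
\begin{equation}\label{Mrec}
\|M_L\|\le C_0\|M_\ell\|+C_0\|e_L\|\le\delta_L^{2/5}.
\end{equation}
Under (B) it gives $\|Y_I\|_q\le(C_0b+C_b\theta_\ell)\|Y\|_q+C\beta^2\sqrt L$, and \eqref{r4} follows once $b^\nu$ is large.

\step{Step 4. Second moments.}
Let $u$ be admissible at level $L$. In this step $p,g,G$ refer to $u$. For a block $J$ of level $n\in(1,L]$, let $Q_J:=D_J-\mathcal L^u(D)$, where $\mathcal L^u$ is formed from $p^u$ and the sub-blocks of $J$. At level $1$, let $Q_J:=D_J-G_J$. Iteration gives
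\begin{equation}\label{duh}
D_I-G_I=\sum_{J\subseteq I}p_{J^--I^-}\,Q_J\,p_{I^+-J^+}.
\end{equation}
For $n>1$, the kernel $Q_J$ is the centered part of $\mathcal N-\mathcal C+\mathcal E$, plus $(\mathcal L-\mathcal L^u)(D)$. The last term is at most $C\delta_n^{2/5}g_n$ by admissibility. Interpolation in \eqref{r2} gives $\|Y\|_6\le\|Y\|_2^{1/5}\|Y\|_{12}^{4/5}\le C\delta_n^{3/20}$ for the sub-blocks. So by \eqref{N}, \eqref{C} and \eqref{q1}, at every level $n\le L$,
\begin{equation}\label{Q}
\|Q_J\|_3\le C\delta_n^{3/10}.
\end{equation}

Fix a level $n\le\ell$ and an entry $(x,y)$. Put $k:=L/n$ and $w:=C\log(1/\delta_n)$ with $C$ large. For each block $J$ of level $n$, group the starting points $z$ of $Q_J(z,z')$ into cells on which $z-uJ^-\in[jw\sqrt n,(j+1)w\sqrt n)$. Localize $Q_J$ on each cell in the corresponding strip of Lemma \ref{cells}. The bound \eqref{locX} holds for $Q_J$, by the same proof. So the error is at most $\delta_n^2\tilde g_n$ per block, and at most $Ck\delta_n^2g_L$ in \eqref{duh}.

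Let $V_{ij}$ be the contribution to \eqref{duh} of the $i$-th block $J$ and the $j$-th cell. By \eqref{Q},
\[
\|V_{ij}\|_{L^3}\le C\delta_n^{3/10}\sum_{z\in\text{cell}}p_{J^--I^-}(z-x)\,(g_np_{I^+-J^+})(y-z).
\]
The sum over all $z$ is at most $Cg_L(y-x)$, by \eqref{conv}. Lemma \ref{heat} bounds each summand by $C(n\,i_*)^{-1/2}g_L(y-x)$, where $i_*:=\min(i,k+1-i)$. So the sum over one cell is at most $Cw\,i_*^{-1/2}g_L(y-x)$, and
\[
\sum_{i,j}\|V_{ij}\|_{L^3}^2\le Cw\,k^{1/2}\delta_n^{3/5}g_L(y-x)^2 .
\]
By Lemma \ref{cells}, level $n$ contributes at most $Cw^Ck^{1/4}\delta_n^{3/10}=Cw^C\delta_L^{1/4}\delta_n^{1/20}$ to $\|D_I-G_I\|_2$. Summing over $n$, and using \eqref{Q} directly for $J=I$, proves the second bound in \eqref{r5}.

By Lemmas \ref{noise} and \ref{heat},
\[
\|G_I\|_2^2\le C_0\beta^2\sum_{t\in I}\big(1+\min(t-I^-,I^+-t)\big)^{-1/2}\le C_0\delta_L^{1/2}.
\]
Finally take $u=u_L$, which is admissible by \eqref{r3}. Then $\|Y_I\|_2\le C_0\delta_L^{1/4}+C\delta_L^{1/4+1/25}+\delta_L^{2/5}$, which is at most $A_1\delta_L^{1/4}$ for small $\delta_*$. This closes the induction.
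\end{proof}

From now on $b$, the $A_i$ and $\delta_*$ are fixed. Say that a block $I$ of level $L>1$ is \emph{clipped at} $x$ if $\mathcal C(x,y)\ne0$ for some $y$.

\begin{lem}\label{clip}
The probability that $I$ is clipped at some point within distance $\sqrt L$ of a given point is at most $C\delta_L^{3/2}\e_L^{5/6}$.
\end{lem}

\begin{proof}
For a kernel of level $\ell$ let $F^*:=\max_{|x|\le\sqrt\ell}\sup_y|F(x,y)|/g_\ell(y-x)$, and put $s_\ell:=\|Y_J^*\|_{L^{12}}$. Take $I=(0,L]$ with $L=b\ell$, and define
\[
\Xi_i:=\sup_{z,z'}e^{-|z-u_\ell J_i^-|/\sqrt L}\,|Y_{J_i}(z,z')|/g_\ell(z'-z).
\]
Covering $\Z$ by windows of radius $\sqrt\ell$ gives $\|\Xi_i\|_{L^{12}}\le C_0b^{1/24}s_\ell$.

By Lemma \ref{heat}, the terms $i=1$ and $i=b$ of $\mathcal L(Y)$ contribute at most $C_0\Xi_i$ to $(Y_I^\circ)^*$. By \eqref{r1}, $\mathcal N^*\le C_b\theta_\ell\sum_i\Xi_i$. In a term with $1<i<b$, both heat kernels can be bounded pointwise. Its contribution is therefore at most
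\[
C_b\ell^{-1/2}\sum_{z,z'}e^{(-|z-u_\ell J_i^-|+|z'-z-u_\ell\ell|)/\sqrt L}\,|Y_{J_i}(z,z')|,
\]
which has $L^{12}$ norm at most $C\Lambda_\ell$. Altogether,
\[
\|(Y_I^\circ)^*\|_{L^{12}}\le(C_0b^{1/24}+C_b\theta_\ell)s_\ell+C\Lambda_\ell,\qquad s_L\le2\|(Y_I^\circ)^*\|_{L^{12}}+C\delta_L^{1/2}.
\]
We have $s_1\le C\Lambda_1$, and we may assume that $b$ and $\delta_*$ were chosen to make the coefficient of $s_\ell$ at most $b^{5/48}/4$. By \eqref{par} and induction, both quantities are at most $C\Lambda_L$. Now apply Markov's inequality and \eqref{par}.
\end{proof}

To decouple adjacent blocks we remove boundary layers. For levels $n\le\ell$ and a block $J$ of level $\ell$, define $X^{[n]}_J$ as follows. Replace the kernels of the first and last level-$n$ blocks of $J$ by $p_n^{u_n}$, and then continue the recursion of Definition \ref{def} with the same constants. The result does not depend on the first or last $n$ times of $J$. It obeys \eqref{r1} and \eqref{locX}, and hence can be used in (L), by the same proofs.

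\begin{lem}\label{layer}
We have $\|X_J-X_J^{[n]}\|_2\le C(n/\ell)^{1/8}$. Moreover, the discrete gradients of $X_J^{[n]}$ in $x$ and $y$ are bounded by $C'\ell^{-1/2}g_\ell$, where $C'$ depends only on $\ell/n$.
\end{lem}

\begin{proof}
At level $n$ the difference has norm at most $A_1\delta_n^{1/4}$. At each later level only the first or last factor of a product is changed. Clipping is $1$-Lipschitz, and by \eqref{r1} the product of the other $b-1$ factors is a heat kernel up to an error of order $C_b\theta$. So each level multiplies the norm by at most $C_0\le b^{1/8}$. Hence the final norm is at most $C\delta_n^{1/4}(\ell/n)^{1/8}\le C(n/\ell)^{1/8}$.

The gradient bound holds for $p_n$. A gradient in $x$ acts only on the first factor of a product, and a gradient in $y$ only on the last. Clipping takes the median of three functions, of which the two envelopes satisfy the required bound. So the bound propagates through the finitely many levels from $n$ to $\ell$.
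\end{proof}

Let $L_0$ be the largest level, and put $L_j:=b^{-j}L_0$, so that $\delta_{L_j}\asymp b^{-j}$.

\begin{lem}\label{top}
For each fixed $j$, $\limsup_N\big(\|M_{L_j}\|+\|e_{L_j}\|\big)\le Cb^{-3j/2}$.
\end{lem}

\begin{proof}
Let $L=L_j$ and $\ell=L_{j+1}$, and substitute $Y=M+D$ in $\mathcal N$. The terms without a factor $D$ have norm at most $C\|M_\ell\|^2$.

In any other term, replace the last factor $D$ by $X^{[n]}-\E X^{[n]}$ with $n=b^{-k}\ell$. This costs $Cb^{-k/8}$, by Lemma \ref{layer}. After localizing by (L), this centered factor is separated from the earlier ones as in \eqref{macro}. By \eqref{dav}, the expectation of the term tends to zero in norm. Letting $k\to\infty$, we see that these terms vanish as $N\to\infty$.

Write $\mu_j:=\limsup_N\|M_{L_j}\|$. With \eqref{C} we obtain $\limsup_N\|e_{L_j}\|\le C\mu_{j+1}^2+Cb^{-3j/2}$. By \eqref{r2}, $\mu_j\le Cb^{-2j/5}$. So for large $j$, \eqref{Mrec} gives $\mu_j\le2C_0\mu_{j+1}+Cb^{-3j/2}$. Since $2C_0<b^{2/5}$, iteration gives $\mu_j\le Cb^{-3j/2}$.
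\end{proof}

Choose $j_N\to\infty$ so slowly that $L_{j_N}\to\infty$ and the bound of Lemma \ref{top}, with a larger constant and without the $\limsup$, holds for all $j\le j_N$. The \textbf{renormalization coefficients} are
\[
c:=c_{L_{j_N}},\qquad u:=u_{L_{j_N}},\qquad c_N:=Nc,\qquad v_N:=-\sqrt N\,u .
\]
From now on $c_N$ has this meaning, and $p_t,g_t,G$ refer to this $u$. Summing \eqref{r3} gives $c_N=O(N^{1/2})$ and $v_N=O(\log N)$. Summing \eqref{mu} over the levels between $L=L_j$ and $L_{j_N}$ gives
\begin{equation}\label{cu}
L|c-c_L|+\sqrt L\,|u-u_L|\le C\delta_L^{3/2}\qquad(j\le j_N).
\end{equation}
At levels $\ell\le L_{j_N}$ we have $\ell|c-c_\ell|\le C\delta_\ell^{1/2}$ by \eqref{r3}, and $u$ is admissible. So $u$ is admissible at level $L_j$ for every large fixed $j$. The kernels
\[
\bar X_J:=e^{(c_\ell-c)\ell}X_J\qquad\text{then satisfy}\qquad|\bar X_J-p_\ell|\le C\theta_\ell g_\ell
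\]
at all levels $\ell\le L_j$.

\begin{prop}\label{drift}
If $\mathbf f$ is absolutely summable, then $v_N\to v$.
\end{prop}

\begin{proof}
Define
\[
\varphi(t):=\sum_x(x-ut)p_t(x)\mathbf f(t,x),\qquad V_L:=\frac1L\sum_{0<r<r'\le L}\varphi(r'-r).
\]
Let $L=b\ell\le L_{j_N}$. The terms of $\mathcal N$ with three or more factors $Y$ have $\|\cdot\|_1$ norm at most $C\|Y\|_3^3\le C\delta_L^{3/5}$, by interpolation in \eqref{r2}. In the quadratic terms, replace $Y$ by $G$ using \eqref{r2} and \eqref{r5}, and replace $u_\ell$ by $u$. Up to an error of norm $C\delta_L^{1/2+1/25}$, this shows that
\[
e_L=\beta^2\sum_{r<r'}p_{L-(r'-r)}*\big(p_{r'-r}(\cdot)\,\mathbf f(r'-r,\cdot)\big),
\]
where the sum is over times $r,r'\in I$ in different sub-blocks. Inserting this in \eqref{mu} gives
\[
\sqrt N(u_L-u_\ell)=V_L-V_\ell+O(\delta_L^{1/25}).
\]
Summing over levels yields $\sqrt Nu=V_{L_{j_N}}+o(1)$. By Lemma \ref{heat}, $|\varphi(t)|\le C\sum_x|\mathbf f(t,x)|$. Since $u\to0$, dominated convergence gives $V_{L_{j_N}}\to\sum_{t\ge1}\sum_xx\,p^0_t(x)\mathbf f(t,x)=-v$.
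\end{proof}

\section{Comparison with the polymer}\label{s4}

Fix $T\ge1$ and a large $j$, and write $L=L_j$ and $\delta=\delta_L$. For a piece that is not a full block, let $\bar X_J$ be the product of the kernels of its pieces one level down. Let $\Pi_{s,t}$ be the product of $\bar X_J$ over the level-$L$ pieces of $(s,t]$. Put
\[
\Theta:=\sum_{\ell\le L}\theta_\ell\le C(\delta^{1/48}+\tau^{1/72}).
\]

\begin{lem}\label{piece}
Every piece $J$ of level $\ell\le L$ satisfies $|\bar X_J-p_{|J|}|_{2\lambda_\ell}\le C\Theta$ and $|\bar X_J|_{2\lambda_\ell}\le C$.
\end{lem}

\begin{proof}
The kernel $\bar X_J$ is a product over blocks, with at most $2b$ blocks of each level $n\le\ell$. For such a block, $|p_n|_{2\lambda_\ell}\le1+C\sqrt{n/\ell}$ and $|\bar X-p_n|_{2\lambda_\ell}\le C\theta_n$. Both errors are summable over $n$, so telescoping gives the claim.
\end{proof}

In particular, if $2L\le t-s\le2TN$, then
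\begin{equation}\label{crude}
\Pi_{s,t}(x,y)\le C^{T/\delta}L^{-1/2}e^{-|y-x-u(t-s)|/(2\sqrt L)}.
\end{equation}

\begin{prop}\label{comp}
There is an event of probability at least $1-C_T\delta^{1/4}-o(1)$ on which the following holds. For all $s>-TN$, $s+4L\le t\le TN$, $|x-us|\le2\sqrt N/\delta$ and $y\in\Z$,
\[
\sqrt N\,\big|e^{-c(t-s)}K_{s,t}(x,y)-\Pi_{s,t}(x,y)\big|\le e^{-1/\delta}\qquad\text{and}\qquad\beta|\omega_{s,x}|\le\tau .
\]
The first bound also holds if $K$ is formed from $\bar\omega$ instead of $\omega$.
\end{prop}

\begin{proof}
Let $S_h:=\{(t,x):|x-ut|\le h\sqrt N\}$ and $H:=4/\delta$. Only blocks of level at most $L$ inside $(-TN,TN]$ are considered.

\step{Step 1. The good event.}
For a block $J$ of level $\ell>1$, let $B_J(x):=\ell^{-1/2}$ if $J$ is clipped within distance $\sqrt\ell$ of $x$, and $B_J(x):=0$ otherwise. At level $1$, let $B_{\{t\}}(x):=(1+\beta|\omega_{t,x}|)\ind_{\{\beta|\omega_{t,x}|>\tau\}}$. The sequence $B(x):=\sum_JB_J(x+\lfloor uJ^-\rfloor)$ is stationary in $x$. By Lemma \ref{clip} and \eqref{tau},
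\[
\sqrt N\,\E B(0)\le C_T\sum_{\ell\le L}\e_\ell^{5/6}+o(1)\le C_T\delta^{5/4}+o(1).
\]
By the maximal ergodic inequality, the event
\[
\sum_{|x|\le r}B(x)\le\frac{\delta r}{10\sqrt N}\quad\text{for all }r\ge1
\]
has the required probability. We work on this event.

A block that is clipped at a point of $S_h$, or a truncated weight in $S_h$, contributes at least $1$ to $\sum_{|x|\le2h\sqrt N}B(x)$. Hence no clipping and no truncation occurs in $S_H$.

\step{Step 2. An upper bound in every strip.}
Let $K_J^h$ be $e^{-c|J|}K_{J^-,J^+}$ restricted to paths that stay in $S_h$. By \eqref{r1}, $|Y_I^\circ|$ never exceeds a constant multiple of the clipping envelope. So clipping reduces an entry by a factor of at most some constant $C_2$.

Give a block of level greater than $1$ the cost $\log C_2$ if it is clipped at a point of $S_h$, and cost $0$ otherwise. Give the block $\{t\}$ the cost $\sum_{x:(t,x)\in S_h}\beta|\omega_{t,x}-\bar\omega_{t,x}|$. Let $\Sigma_J(h)$ be the total cost of the blocks contained in $J$. Induction over levels and Step 1 give
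\begin{equation}\label{dom}
K^h_J\le e^{\Sigma_J(h)}\bar X_J,\qquad\Sigma_{(s,t]}(h)\le C\delta h,\qquad\Sigma_{(s,t]}(H)=0 .
\end{equation}

\step{Step 3. Two applications of locality.}
First take $W=S_H$, $F_J=\bar X_J$ and $F'_J=K_J^H$. Both families are multiplicative on interior entries, and they agree there at level $1$. The norm bounds of Lemma \ref{loc} follow from Lemma \ref{piece} and \eqref{dom}. Since $|x-us|\le H\sqrt N/2$, \eqref{locprod} gives
\[
|\Pi_{s,t}-K^H_{(s,t]}|(x,y)\le C^{T/\delta}L^{-1/2}e^{-H/(8\sqrt\delta)} .
\]
Next, for $h\ge H$, take $W=S_h$, $F_J=e^{-\Sigma_J(2h)}K_J^{2h}$ and $F_J'=e^{-\Sigma_J(2h)}K_J^h$. Both are bounded by $\bar X_J$. Both are multiplicative up to the same scalar factor, which is at most $1$. So \eqref{locprod} and \eqref{dom} give
\[
(K^{2h}_{(s,t]}-K^h_{(s,t]})(x,y)\le C^{T/\delta}L^{-1/2}e^{C\delta h-h/(8\sqrt\delta)} .
\]
Sum over $h=H,2H,4H,\dots$. Since $H/\sqrt\delta=4\delta^{-3/2}$, the total is at most $N^{-1/2}e^{-1/\delta}$ for small $\delta$. The same proof applies to $\bar\omega$.
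\end{proof}

\section{Limit theorem for the clipped kernels}\label{s5}

It suffices to prove Theorem \ref{main} along subsequences, so we assume that $L_0/N$ converges. We now write $\delta$ for $\lim L_j/N$. The multiples of $\delta$, for any $j$, are called \emph{grid times}, and for finite $N$ they stand for the corresponding multiples of $L_j$. A kernel $F$ attached to $(s,t]$ is rescaled to
\[
(x,y)\mapsto\sqrt N\,F\big(\lfloor us+\sqrt Nx\rfloor,\lfloor ut+\sqrt Ny\rfloor\big).
\]
This turns matrix products into compositions of integral kernels. Let $\mathsf g(x):=\delta^{-1/2}e^{-|x|/\sqrt\delta}$.

\begin{prop}\label{lim}
Fix a large $j$ and finitely many blocks $I_i$ of level $L_j$. The rescaled kernels $\bar X_{I_i}$ are tight in $L^2_{\mathrm{loc}}(\R^2)$. For any joint limit point $((\mathsf X_i)_i,\sigma\xi)$ of these kernels and $\xi^N$, the pairs $(\mathsf X_i,\sigma\xi|_{I_i\times\R})$ are independent, and
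\[
\mathsf X_i=\mathsf p_\delta+\mathsf M+\mathsf G_i+\mathsf R_i,\qquad
\mathsf G_i(x,y):=\sigma\int_{I_i\times\R}\mathsf p_{r-I_i^-}(z-x)\,\mathsf p_{I_i^+-r}(y-z)\,\xi(dr\,dz).
\]
Here $\mathsf M$ is deterministic and $\mathsf R_i$ is centered. Almost everywhere, $|\mathsf X_i|\le C\mathsf g$, $|\mathsf M|\le C\delta^{3/2}\mathsf g$, and
\begin{gather}
\|\mathsf R_i(x,y)\|_{L^2}\le C\delta^{1/4+1/25}\mathsf g(y-x),\label{R1}\\
\iint\big|\E[\mathsf R_i(x,y)\mathsf R_i(x',y')]\big|\,dx\,dx'\le C\delta^{1/2+1/25}e^{-|y-y'|/(C\sqrt\delta)} .\label{R2}
\end{gather}
\end{prop}

\begin{proof}
By Lemma \ref{layer}, the kernels are approximated in mean square, uniformly in $N$, by bounded equicontinuous families. This gives tightness. The approximations do not depend on boundary layers of macroscopic thickness. After localizing them by \eqref{locX}, independence follows from \eqref{macro}.

By Lemma \ref{heat}, the coefficients of $G_{I_i}$, integrated against a test function of $(x,y)$, converge in $L^2(\R^2)$. So $G_{I_i}$ converges to $\mathsf G_i$ in the tested sense, jointly with $\xi^N$, by Lemma \ref{noise}. The bound on $\mathsf M=\E\mathsf X_i-\mathsf p_\delta$ follows from Lemma \ref{top} and \eqref{cu}, and \eqref{R1} follows from \eqref{r5} and \eqref{cu}. The variables are bounded in $L^4$, so second moments of tested quantities pass to the limit.

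For \eqref{R2}, consider the rescaled prelimit $\bar X-\E\bar X-G$ at $(x,y)$ and at $(x',y')$, with $x\ne x'$. By \eqref{locX} and Lemma \ref{noise}, these two variables lie within $C\delta^{-1/2}e^{-|x-x'|/(C\sqrt\delta)}$ in $L^2$ of variables that depend only on the strips of half-width $|x-x'|/3$ about $x$ and $x'$. The latter are bounded in $L^4$, so their covariance tends to zero by \eqref{macro} and \eqref{dav}. Thus the integrand in \eqref{R2} is at most $C\delta^{-1}e^{-|x-x'|/(C\sqrt\delta)}$.

By \eqref{R1}, the integrand is also at most $C\delta^{1/2+2/25}\mathsf g(y-x)\mathsf g(y'-x')$. A weighted geometric mean of the two bounds is
\[
C\delta^{-1/2+1/25}e^{-(|x-x'|+|y-x|+|y'-x'|)/(C\sqrt\delta)},
\]
and integration gives \eqref{R2}.
\end{proof}

Let $\mathcal K^N_{s,t}$ be the rescaled version of $e^{-c(t-s)}K_{s,t}$, viewed as a measure on $\R^2$.

\begin{prop}\label{vague}
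For finitely many pairs of grid times $s<t$, the measures $\mathcal K^N_{s,t}$ converge in law to $U_{s,t}(x,y)\,dx\,dy$ in the vague topology, jointly with each other and with $\xi^N\to\sigma\xi$.
\end{prop}

\begin{proof}
It is enough to test against $\phi(x)\psi(y)$ with $\phi,\psi\in C_c(\R)$. Take $j$ so large that the given times are multiples of $\delta$. By Proposition \ref{comp} we may replace $\mathcal K^N$ by $\Pi$, with an error that vanishes in probability as $N\to\infty$ and then $j\to\infty$. Composition is continuous in $L^2_{\mathrm{loc}}$ on kernels bounded by $C\mathsf g$. So along a subsequence, $\Pi$ converges to a product $\mathsf X_1\cdots\mathsf X_n$ with $n=(t-s)/\delta$. It remains to show that this product, tested against $\phi$ and $\psi$, converges in $L^2$ to the tested $U_{s,t}$ as $\delta\to0$, uniformly over limit points.

Let $f_k:=\phi\mathsf X_1\cdots\mathsf X_k$ and $h_k:=\phi(\mathsf p_\delta+\mathsf G_1)\cdots(\mathsf p_\delta+\mathsf G_k)$, as functions of the final point. The chaos series of $h_k$ is that of $\phi U_{s,s+k\delta}$, restricted to times in distinct blocks. Hence $\sup_{k,y}\|h_k(y)\|_{L^2}\le C$, and $\int h_n\psi\to\iint\phi\,U_{s,t}\,\psi$ in $L^2$ by dominated convergence.

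Put $d_k:=\operatorname{ess\,sup}_y\|f_k(y)-h_k(y)\|_{L^2}$. We have
\[
f_k-h_k=\sum_{i=1}^k\big[(f_{i-1}-h_{i-1})\mathsf G_i+f_{i-1}\mathsf R_i+f_{i-1}\mathsf M\big]\mathsf p_{(k-i)\delta}.
\]
By independence, the terms with $\mathsf G_i$ are martingale differences, and so are the terms with $\mathsf R_i$. Write $a_{k,i}:=(\delta/(k-i+1))^{1/2}$. By It\^o's isometry, the $\mathsf G_i$ term has second moment at most $Ca_{k,i}d_{i-1}^2$. The $\mathsf R_i$ term has second moment at most $C\delta^{1/25}a_{k,i}(1+d_{i-1}^2)$, by \eqref{R2} for $i<k$ and by \eqref{R1} for $i=k$. The $\mathsf M$ term has $L^2$ norm at most $C\delta^{3/2}(1+d_{i-1})$. Since $\delta\le Ca_{k,i}$ and $\sum_ia_{k,i}\le C$,
\[
d_k^2\le C\delta^{1/25}+C\sum_{i=1}^ka_{k,i}d_{i-1}^2 .
\]
Iterating once and applying Gronwall's inequality gives $d_n^2\le C\delta^{1/25}$.
\end{proof}

\section{Proofs of the main results}\label{s6}

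\begin{proof}[Proof of Theorem \ref{main}]
All kernels in this proof are rescaled. Fix a compact set $\mathcal D\subset\R^4_\uparrow\cap(-T,T)^4$ and a large $j$. For $(s,t,x,y)\in\mathcal D$, choose multiples $s',t'$ of $\delta$ such that $s'-s$ and $t-t'$ lie in $[\frac32\delta,\frac72\delta]$. Let $\hat{\mathsf g}(x):=\delta^{-1/2}e^{-|x|/(2\sqrt\delta)}$.

Each of the intervals $(s,s']$ and $(t',t]$ contains a full block of level $L_j$. By Lemma \ref{piece}, the kernels $\Pi_{s,s'}$ and $\Pi_{t',t}$ therefore differ from the corresponding kernels $p$ by at most $C\Theta\hat{\mathsf g}$. Hence
\[
|\Pi_{s,t}-p\,\Pi_{s',t'}\,p|\le C\Theta\ \hat{\mathsf g}\,\Pi_{s',t'}\,\hat{\mathsf g}.
\]
Let $0\le\chi\le1$ be continuous, equal to $1$ on $[-1/\delta,1/\delta]$, and supported in $[-\frac3{2\delta},\frac3{2\delta}]$. By \eqref{crude}, inserting $\chi$ on both sides of $\Pi_{s',t'}$ costs at most $C^{T/\delta}e^{-\delta^{-3/2}/C}$. Define
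\[
\mathcal A^N:=\mathsf p_{s'-s}\,\chi\mathcal K^N_{s',t'}\chi\,\mathsf p_{t-t'},\qquad\mathcal B^N:=\hat{\mathsf g}\,\chi\mathcal K^N_{s',t'}\chi\,\hat{\mathsf g}.
\]
We average over the allowed choices of $(s',t')$ with a continuous partition of unity, so that these are continuous functions on $\mathcal D$.

Apply Proposition \ref{comp} to both $\Pi_{s,t}$ and $\Pi_{s',t'}$, and use the local limit theorem. With probability at least $1-C\delta^{1/4}-o(1)$,
\begin{equation}\label{fin}
\sup_{\mathcal D}|\mathcal Z^N-\mathcal A^N|\le\big(C\delta^{1/48}+o(1)\big)\sup_{\mathcal D}\mathcal B^N+Ce^{-1/(2\delta)} .
\end{equation}
The factor $e^{\beta\omega_{s,x}}=1+O(\tau)$ and the interpolation between lattice points are absorbed in the $o(1)$.

For fixed $j$, the pair $(\mathcal A^N,\mathcal B^N)$ is a continuous function of finitely many measures $\mathcal K^N_{s',t'}$. By Proposition \ref{vague} it converges in law in $C(\mathcal D)^2$, jointly with $\xi^N$, to the pair $(\mathcal A,\mathcal B)$ obtained by replacing $\mathcal K^N$ with $U$.

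Now let $j\to\infty$. Since $\E U=\mathsf p$, the contribution to $\mathcal A$ and $\mathcal B$ from integration points outside $[-T-1,T+1]^2$ has expected supremum at most $C\delta^{-3}e^{-1/(2\sqrt\delta)}$. On the remaining region $U$ is uniformly continuous. So $\sup_{\mathcal D}|\mathcal A-U|\to0$ in probability, and $\sup_{\mathcal D}\mathcal B$ is bounded in probability. Together with \eqref{fin}, this proves the convergence.

If $\mathbf f$ is summable, then $v_N\to v$ by Proposition \ref{drift}. We may then replace $v_N$ by $v$, by the continuity of $U$ and the moment bound of Lemma \ref{noise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that $\omega$ has the SHE limit. Let $\mathcal Q_N$ be the set of lattice points $(t,y)$ whose rescaled position lies in $[1,2]\times[0,1]$, so that $|\mathcal Q_N|\asymp N^{3/2}$. For $1\le n=o(\sqrt N)$, put $\Gamma_n(t,y):=\sum_zK_{t-n,t}(z,y)$. We have
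\[
Z^N_{0,t}(0,y)=\sum_zZ^N_{0,t-n}(0,z)K_{t-n,t}(z,y),
\]
where only points with $|z-y|\le Cn$ contribute. Since the limit is continuous and positive, it follows that
\begin{equation}\label{nec}
\max_{\mathcal Q_N}\big|\log\Gamma_n-nc_N/N\big|\to0\quad\text{in probability}.
\end{equation}

\step{Part (i).}
Sufficiency is Theorem \ref{main}. For necessity take $n=1$, so that $\log\Gamma_1=\beta\omega_{t,y}$. Looking at one site shows that $c_N/N\to0$. So the number $\mathcal S$ of sites in $\mathcal Q_N$ with $|\omega|>N^{1/4}$ satisfies $\P(\mathcal S>0)\to0$. Lemma \ref{ros} gives $\mathrm{Var}\,\mathcal S\le C\E\mathcal S$, and hence $\P(\mathcal S>0)\ge\E\mathcal S/(C+\E\mathcal S)$. Thus $N^{3/2}\P(|\omega_{0,0}|>N^{1/4})\to0$, which is \eqref{T}.

\step{Part (ii).}
Increasing $a$ only strengthens \eqref{B}, so we may assume $9<a<9q/(q-6)$. Let $r_k$ be integers with $r_{k+1}\ge2r_k$, to be chosen rapidly increasing. The \emph{box of generation $k$ with top $(t,x)$} is $(t-r_k^2,t]\times[x-r_k,x+r_k]$. Each box is independently active with probability $r_k^{-3-a}$, and carries an independent fair sign. Let $\omega_z$ be the sum, over active boxes containing $z$, of the sign times $h_k:=2^{-k}r_k^{a/q}$.

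The number of active boxes of generation $k$ that contain $z$ is binomial with mean $O(r_k^{-a})$. So generation $k$ has $L^q$ norm $O(2^{-k})$, and $\omega$ is stationary, centered and in $L^q$.

Let $d(A,B)=r$ and $\mathrm{diam}(A\cup B)\le mr$. Only boxes with $2r_k\ge r$ can meet both sets. The probability that an active box of such a generation meets $A\cup B$ is at most
\[
C\sum_{2r_k\ge r}(mr+r_k)^3r_k^{-3-a}\le Cm^3r^{-a}.
\]
This proves \eqref{B}.

Now take $r=r_k$, $N=\lceil r^{(2a+6)/3}\rceil$ and $n=r^2$, so that $n=o(\sqrt N)$. Fix a point of $\mathcal Q_N$. With probability $1-O(r^{1-a})$, no active box of generation $k$ or higher meets a path contributing to $\Gamma_n$ at that point. The earlier generations form a centered bounded field built from independent marks. By Hoeffding's lemma, they give $\Gamma_n$ an expectation of at most $\exp(C_k\beta^2n)$, where $C_k$ depends only on $r_1,\dots,r_{k-1}$. This is at most $2$ if $r_k$ is large enough. So $\Gamma_n$ at the fixed point is bounded in probability as $k\to\infty$.

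On the other hand $|\mathcal Q_N|r^{-3-a}\asymp1$. So with probability bounded below, some active box of generation $k$ has its top in $\mathcal Q_N$. Condition on the set of active boxes and choose one such box. A walk run backward from its top stays in the box with probability at least $1/C$. Average the energy due to all other boxes over these paths. This average is symmetric and independent of the sign of the chosen box. So with conditional probability at least $1/4$, that sign is positive and the average is nonnegative. Jensen's inequality then gives $\Gamma_n\ge C^{-1}e^{\beta h_kr^2}$ at the top. Finally,
\[
\beta h_kr^2\asymp2^{-k}r^{\frac32-\frac{a(q-6)}{6q}}\to\infty
\]
if $r_k$ grows fast enough. This contradicts \eqref{nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fr}]
Here (A) holds and $\mathbf f$ is summable. We must show that the constant $c_N$ of Section \ref{s3} equals the stated one up to $o(1)$.

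\step{Step 1. A cumulant expansion.}
Let $\zeta_1,\dots,\zeta_n$ have a fixed finite range of dependence, with $|\zeta_r|\le C$ and $\|\zeta_r\|_{L^5}\le C\beta$. Write $\kappa_k$ for the $k$-th cumulant. We claim that
\begin{equation}\label{cum}
\log\E e^{\sum\zeta_r}=\sum_{k=1}^4\frac1{k!}\kappa_k\Big(\sum\zeta_r\Big)+O(n\beta^5).
\end{equation}
We use a recursion in the spirit of \cite{Hei}. After grouping terms we may assume that the sequence is $1$-dependent. Put $y_r:=e^{\zeta_r}-1$ and $F_m(z):=\E\prod_{r\le m}(1+zy_r)$, with $F_0=F_{-1}=1$. Sorting the terms by their final run of consecutive indices gives
\[
F_m=F_{m-1}+\sum_{k=1}^mz^k\,\E[y_{m-k+1}\cdots y_m]\,F_{m-k-1}.
\]
Cauchy--Schwarz between the odd and even indices bounds each expectation by $(C\beta)^k$. By induction, $|F_m/F_{m-1}-1|\le1/2$ for $|z|\le1/(C'\beta)$. By Cauchy's estimate, $\log F_n(1)$ therefore equals the degree-four Taylor polynomial of $\log F_n$ at $z=1$, up to $O(n\beta^5)$.

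By the recursion, the coefficient of $z^k$ is a sum of $O(n)$ products of mixed moments, of total degree $k$ in the $y_r$. Expand $y_r$ in powers of $\zeta_r$ and discard total degree five and higher, at a cost $O(n\beta^5)$. What remains is the part of degree at most four of the formal series of $\log\E e^{\sum\zeta_r}$. This proves \eqref{cum}.

We apply \eqref{cum} with $n=N$ to the weights $\beta\bar\omega$ along one or two paths. Since $|\omega-\bar\omega|\le|\omega|^{6-k}(\beta/\tau)^{5-k}$, replacing $\bar\omega$ by $\omega$ in the $k$-th cumulant costs $O(N\beta^5\tau^{-4})=o(1)$.

\step{Step 2. Identification of $c_N$.}
Let $\bar Z:=\sum_yK_{0,N}(0,y)$, formed from $\bar\omega$, and let $\bar Z_H$ be the part with $|y-uN|\le H\sqrt N$. The sequence $\eta$ has finite range of dependence, so \eqref{cum} gives
\[
\log\E\bar Z=c_2^*N^{1/2}+c_3^*N^{1/4}+c_4^*+o(1).
\]

For a fixed path $\pi$, \eqref{cum} gives $\log\E e^{\beta\sum_r\bar\omega_{r,\pi_r}}=\Psi(\pi)+o(1)$. Here $\Psi$ is a sum of $N$ terms of size $O(N^{-1/2})$, each depending on boundedly many consecutive steps of $\pi$. By the bounded differences inequality, every exponential moment of $\Psi-\mathbf E\Psi$ is bounded in $N$. For two paths, the corresponding logarithm is at most
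\[
\Psi(\pi)+\Psi(\pi')+CN^{-1/2}\#\{r\le N:|\pi_r-\pi'_r|\le C\}+o(1).
\]
Every exponential moment of the counting term is bounded too, by Lemma \ref{heat} and the Markov property. The inequalities of H\"older, Jensen and Chebyshev now give
\[
\E\bar Z^2\le C(\E\bar Z)^2,\qquad\E[\bar Z-\bar Z_H]\le CH^{-1}\E\bar Z .
\]

By Proposition \ref{comp} and Theorem \ref{main}, $e^{-c_N}\bar Z_H$ converges in law to the positive variable $\int_{-H}^HU_{0,1}(0,y)\,dy$. On the other hand, $\bar Z_H/\E\bar Z$ is uniformly integrable, with mean in $[1-C/H,1]$. So every limit point $\rho$ of $e^{c_N}/\E\bar Z$ is finite and satisfies $\rho\int_{-H}^H\mathsf p_1\in[1-C/H,1]$. Letting $H\to\infty$ gives $\rho=1$, that is, $c_N=\log\E\bar Z+o(1)$.
\end{proof}

\end{document}
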